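\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title[LERF amalgamations of hyperbolic $3$-manifold groups]{Amalgamations of hyperbolic $3$-manifold groups along finitely generated subgroups are almost never LERF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E26, 57M05, 57K32, 20F65}
\keywords{locally extended residually finite, graph of groups, hyperbolic $3$-manifolds, surface bundles}

\begin{abstract}
We show that an amalgamation of two finite volume hyperbolic $3$-manifold groups along a finitely generated subgroup is LERF exactly when the subgroup is trivial, equals one of the factors, or has index two in both. This removes the geometric finiteness hypothesis from a theorem of Sun and answers a question of his. The proof also shows that no extension of a closed hyperbolic surface group by a nonabelian free group is LERF. Finite generation cannot be dropped: any two closed hyperbolic $3$-manifold groups have a LERF amalgamation along a free group of infinite rank.
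\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a group $G$ is {\it separable} if it is an intersection of finite index subgroups, and $G$ is {\it LERF} if this holds for every finitely generated subgroup. The property is useful in topology because of Scott's criterion \cite{Sc2}: when $H<\pi_1(M)$ is separable, each compact subset of the corresponding cover of $M$ embeds in an intermediate finite cover.

Free groups \cite{Ha}, surface groups \cite{Sc2} and finite volume hyperbolic $3$-manifold groups \cite{Ag2,Wi} are LERF. Sun discovered that for the last class the property is easily destroyed by gluing. After treating abelian edge groups in \cite{S1}, he proved in \cite{S2} that $\pi_1(M_1)*_A\pi_1(M_2)$ is not LERF whenever $A$ is nontrivial, and is geometrically finite and of infinite index in both factors. These results, completed by \cite{BSS}, imply that no arithmetic hyperbolic manifold of dimension at least $4$ has a LERF fundamental group.

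In Section 6 of \cite{S2}, Sun asks when the amalgamation is LERF if $A$ is geometrically infinite in at least one factor. He notes that his method gives some nonLERF examples when this happens in exactly one factor, and does not apply when it happens in both.

\bigskip

We answer this question completely. All manifolds in this paper are connected and orientable.

\begin{theorem}\label{main}
Let $M_1,M_2$ be finite volume hyperbolic $3$-manifolds, and let $A$ be a finitely generated group embedded in both $\pi_1(M_1)$ and $\pi_1(M_2)$. Then $\pi_1(M_1)*_A\pi_1(M_2)$ is LERF if and only if $A$ is trivial, or equals one of the factors, or has index $2$ in both factors.
\end{theorem}

We use Sun's theorem for the geometrically finite case, and the mixed case reduces to it by a short argument. The real difficulty arises when $A$ is a virtual fiber in both factors. The amalgamation then contains a surface-by-free or free-by-free group. In the cusped case, the two monodromies may even be defined on different surfaces with the same fundamental group. The next theorem covers all these groups.

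\begin{theorem}\label{extension}
Let $S$ be a compact surface with $\chi(S)<0$, and let
$$1\to\pi_1(S)\to G\to F\to 1$$
be an exact sequence with $F$ nonabelian free. Suppose that the image of $F$ in $\mathrm{Out}(\pi_1(S))$ either consists of mapping classes of $S$ (which is automatic if $S$ is closed), or contains a pseudo-Anosov mapping class of $S$. Then $G$ is not LERF.
\end{theorem}

In particular, a surface bundle over a surface, with base and fiber of genus at least $2$, never has a LERF fundamental group. This includes the atoroidal bundles of Kent and Leininger \cite{KL}. The classification also extends to graphs of groups, where trivial edge groups only contribute free products.

\begin{corollary}\label{graphs}
Let $G$ be the fundamental group of a finite graph of finite volume hyperbolic $3$-manifold groups, with nontrivial finitely generated edge groups. Then $G$ is LERF if and only if it has a finite index subgroup isomorphic to $\pi_1(M)$ or $\pi_1(M)\times\mathbb Z$ for some finite volume hyperbolic $3$-manifold $M$.
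\end{corollary}

The one remaining hypothesis on $A$ in Theorem \ref{main} is necessary.

\begin{theorem}\label{sharp}
For any closed hyperbolic $3$-manifolds $M_1,M_2$, a free group $A$ of infinite rank can be embedded in $\pi_1(M_1)$ and $\pi_1(M_2)$ so that $\pi_1(M_1)*_A\pi_1(M_2)$ is LERF.
\end{theorem}

\bigskip

The proof of Theorem \ref{extension} has two ingredients. Write $A=\pi_1(S)$.

The first is a source of nonseparable subgroups. If $G$ maps to a free group so that $A$ has nonabelian image, then a subgroup of $G$ maps onto $F_2\times F_2$. We choose this map so that a Mihailova fiber product \cite{Mi} has finitely generated preimage. The argument is a nonabelian analogue of the openness of the BNS invariant \cite{BNS}, which was applied to such extensions in \cite{KW,FV}. If $G$ were LERF, ideas of Scott \cite{Sc1} and Lubotzky \cite{Lu} would produce the map to a free group from a suitable codimension-one subgroup.

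The second is the construction of that codimension-one subgroup. Its model is the cross-cut surface of Cooper, Long and Reid \cite{CLR} in a fibered $3$-manifold, developed further in \cite{Ma,Duf}. The closest earlier work is due to Mj \cite{Mj}, who builds embedded tracks in surface bundles over graphs under hypotheses on the subsurface projections of the monodromy. Our monodromies are given to us, but we may pass to high powers, and our wall need only be immersed. We cut finite covers of the fiber into pieces. These covers are chosen so that each piece, seen from any of its boundary components, stays close to a stable or unstable lamination. Pieces belonging to different monodromies then play ping-pong on $\partial A$.

Section \ref{preliminary} collects background. Sections \ref{criterion} and \ref{walls} supply the two ingredients, and Section \ref{proofs} deduces Theorems \ref{main} and \ref{extension} and Corollary \ref{graphs}. Section \ref{infinite}, which is independent of these three sections, proves Theorem \ref{sharp}. We end with some questions in Section \ref{questions}.

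\section{Preliminaries}\label{preliminary}

\subsection{Subgroup separability}

LERFness passes to subgroups, to finite index overgroups, to free products \cite{Bu}, and from $G$ to $G\times\mathbb Z$ \cite{AG}. We also need two standard lemmas.

\begin{lemma}\label{tree}
Let $G$ act on a tree $T$ without inversions and with separable edge stabilizers. Then any finite set of edges injects into $T/G'$ for some finite index normal subgroup $G'$.
\end{lemma}

\begin{proof}
For each pair of distinct edges $e,ge$ in the set, require that $g\notin G'G_e$.
\end{proof}

\begin{lemma}\label{mihailova}
$F_2\times F_2$ has a finitely generated nonseparable subgroup $\mathcal M$ containing the diagonal.
\end{lemma}

\begin{proof}
The Baumslag--Solitar group $BS(2,3)=F_2/\langle\!\langle r\rangle\!\rangle$ is not residually finite. Let $v\in F_2$ be nontrivial in this group and trivial in all of its finite quotients. Let $\mathcal M$ be generated by the diagonal and $(r,1)$. The two coordinates of an element of $\mathcal M$ agree in $BS(2,3)$, so $(v,1)\notin\mathcal M$. A finite index subgroup containing $\mathcal M$ meets $F_2\times1$ in a finite index normal subgroup containing $(r,1)$, so it contains $(v,1)$.
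\end{proof}

\begin{definition}
Let $W<G$. A subset of $G$ is {\it $W$-finite} if it lies in finitely many cosets $Wg$. We say that $W$ has {\it codimension one} if there is a subset $Y=WY$ of $G$ such that $Y\triangle Yg$ is $W$-finite for each $g\in G$, while neither $Y$ nor $G\setminus Y$ is $W$-finite.
\end{definition}

The preimage of a codimension-one subgroup under an epimorphism again has codimension one.

\subsection{Subgroups of hyperbolic $3$-manifold groups}\label{subgroups}

Let $M$ be a finite volume hyperbolic $3$-manifold. By tameness and the covering theorem \cite{Ag1,CG,Ca}, a finitely generated subgroup of $\pi_1(M)$ is either geometrically finite or a {\it virtual fiber}. The latter means that one of its finite index subgroups is the fiber group of a fibration of a finite cover of $M$ over the circle. The monodromy is then pseudo-Anosov.

A subgroup of $\pi_1(M)$ isomorphic to a finite volume hyperbolic $3$-manifold group has finite index. Indeed, the compact core of the corresponding cover has Euler characteristic zero, so its boundary consists of tori, and these are cusps since the subgroup is nonabelian.

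\begin{theorem}[Sun, {\cite[Theorem 1.1]{S2}}]\label{sun}
Let $M_1,M_2$ be finite volume hyperbolic $3$-manifolds. If $A$ is a nontrivial finitely generated group, embedded in each $\pi_1(M_i)$ as a geometrically finite subgroup of infinite index, then $\pi_1(M_1)*_A\pi_1(M_2)$ is not LERF.
\end{theorem}

\subsection{Pseudo-Anosov maps at infinity}\label{pA}

Let $S$ be a compact hyperbolic surface with possibly empty geodesic boundary. The limit set $Z\subset\partial\mathbb H^2$ of $A=\pi_1(S)$ is its Gromov boundary, so $\mathrm{Aut}(A)$ acts on $A\cup Z$. We fix a metric on $Z$. Recall the {\it convergence property}: if $a_n\to\zeta\in Z$ and $a_n^{-1}\to\eta\in Z$, then the maps $a_n$ converge to $\zeta$ uniformly on compact subsets of $Z\setminus\{\eta\}$.

Let $\phi$ be a pseudo-Anosov map of $S$, and let $\lambda^\pm$ be the preimages in $\mathbb H^2$ of its two invariant geodesic laminations. We use the following classical facts \cite{CB,FLP,Iv}.
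\begin{itemize}
\item[(P1)] In $S$, each lamination has no isolated leaves and every half-leaf is dense in it. Its complementary regions are ideal polygons, together with one crown around each boundary component.
\item[(P2)] Some positive power of $\phi$ is represented by an automorphism $\theta$ of $A$ with the following property. There are crossing leaves $\ell^\pm$ of $\lambda^\pm$, neither sharing an endpoint with another leaf of its lamination. On each open side of $\ell^\mp$ in $Z$, the maps $\theta^{\pm n}$ converge, uniformly on compact sets, to the endpoint of $\ell^\pm$ on that side. (Take a lift fixing a nonsingular periodic point and its four prongs.)
\item[(P3)] If $S$ is closed, the stabilizer in $\mathrm{Out}(A)$ of either lamination is virtually cyclic.
\end{itemize}

Let $E^\pm\subset Z$ consist of the endpoints of the leaves of $\lambda^\pm$ and of the lifts of $\partial S$. A {\it $\pm$-arc} is the intersection $I$ of $Z$ with a closed arc of $\partial\mathbb H^2$ cut off by an $A$-translate of $\ell^\pm$. We write $\partial I$ for its two endpoints, and $I^\circ=I\setminus\partial I$.

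\begin{lemma}\label{endpoints}
For each choice of sign the following hold.
\begin{enumerate}
\item $Z\setminus E^\pm$ is dense, and each of its points has a neighborhood basis of $\pm$-arcs.
\item Let $\psi\in\mathrm{Aut}(A)$ satisfy $E^\pm\cap\psi E^\pm\ne\emptyset$. Then either $\psi$ carries some boundary subgroup to a boundary subgroup, or $S$ is closed and $\psi\lambda^\pm=\lambda^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the sign. By (P1), fixed points of nonperipheral elements lie outside $E$, and they are dense. A ray to a point $\xi\notin E$ does not eventually stay in a leaf or a complementary region. So it crosses leaves at arbitrarily late times, and by density it crosses translates $\ell_n$ of $\ell$ at times tending to infinity. The arcs beyond the $\ell_n$ shrink to $\xi$, since otherwise the $\ell_n$ would converge to a leaf ending at $\xi$. This proves (1).

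For $\xi\in Z$, let $\omega(\xi)$ be the set of unordered pairs of distinct points of $Z$ of the form $\{\lim a_n,\lim a_n\xi\}$. Then $\omega(\psi\xi)=\psi\omega(\xi)$. If $\xi$ is an endpoint of a leaf, then $\omega(\xi)=\lambda$ by (P1). If $\xi$ is an endpoint of a boundary geodesic, then $\omega(\xi)$ is the countable orbit of that geodesic. So in (2), either $\psi$ carries a boundary subgroup to a boundary subgroup, or $\psi\lambda=\lambda$. In the latter case $\psi$ preserves the equivalence relation on $Z$ generated by $\lambda$. Its infinite classes are the vertex sets of lifted crowns, whose stabilizers are the boundary subgroups. So $\psi$ permutes the boundary subgroups, if there are any.
\end{proof}

We use ping-pong in the following form. If subsets of $Z$ satisfy $J_i\cup J_i'=Z$ for $1\le i\le k$ and $J_i'\cap J_{i+1}=\emptyset$ for $1\le i<k$, then $J_k\subset\dots\subset J_1$, and hence
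\begin{equation}\label{pingpong}
J_1\cup J_k'=Z.
\end{equation}

\section{Construction of nonseparable subgroups}\label{criterion}

This section proves the following criterion, which does not involve surfaces.

\begin{theorem}\label{nonlerf}
Let $1\to A\to G\to F\to1$ be exact, with $A$ finitely presented and $F$ free of finite rank at least $2$. Then $G$ is not LERF in either of the following cases.
\begin{itemize}
\item[(a)] There is a homomorphism $\rho$ from $G$ to a free group with $\rho(A)$ nonabelian.
\item[(b)] $G$ has a codimension-one subgroup $W$ that does not contain $[A_0,A_0]$ for any finite index subgroup $A_0<A$.
\end{itemize}
\end{theorem}

\subsection{Pulling back a fiber product}

\begin{proof}[Proof in case (a)]
The group $\Phi=\rho(A)$ is a nontrivial finitely generated normal subgroup of the free group $\rho(G)$, so it has finite index. After replacing $G$ by $\rho^{-1}(\Phi)$, every coset of $A$ meets $\ker\rho$. Passing to a subgroup, we may therefore assume that $G=A\rtimes F$, where $F<\ker\rho$ is free on $t_1,t_2$.

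Fix a basis $x_1,\dots,x_r$ of $\Phi$ and a finite symmetric generating set of $A$. Choose $L\ge1$ so that $w^{-1}aw$ has length at most $L$ for each generator $a$ and each $w\in F$ of length $2$. Let $L'$ be $L$ times the largest length of the $\rho$-image of a generator.

Take a finite quotient $\Phi/\Phi'$ whose Cayley graph has girth greater than $10L'$. In this graph choose an $x_1$-edge and an $x_2$-edge at distance greater than $L'$. Label them $t_1$ and $t_2$, and label all other edges $1$. Deleting the two edges leaves the graph connected, because each lies on a cycle missing the other. For $a\in A$, let $\pi(a)\in F$ be the label of the path from the identity spelled by $\rho(a)$. With $A'=A\cap\rho^{-1}(\Phi')$, we have:
\begin{enumerate}
\item $\pi(a'a)=\pi(a')\pi(a)$ for $a'\in A'$ and $a\in A$, and $\pi(A')=F$;
\item $\pi(w^{-1}aw)=\pi(a)$ for $w\in F$ and $a\in A$;
\item a path of length at most $L$ in $A$ has $\pi$-image of diameter at most $1$.
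\end{enumerate}
For (3), note that a path of length at most $L'$ in the Cayley tree of $\Phi$ meets at most one lift of the two chosen edges.

Thus $aw\mapsto(\pi(a),w)$ is an epimorphism $A'\rtimes F\to F\times F$. Let $N<A'$ be its kernel, and let $H$ be the preimage of the subgroup $\mathcal M$ of Lemma \ref{mihailova}. Then $H$ is not separable, and $H/N$ is finitely generated. It remains to put $N$ inside a finitely generated subgroup of $H$. For each $w\in F$ of length $2$, choose $a_w\in A'$ with $\pi(a_w)=w$, and set $h_w=a_ww\in H$.

The map $\pi$ descends to a finite-to-one map on the vertices of the Schreier graph $N\backslash A$. Define the {\it radius} of a path in this graph to be the maximum of $|\pi|$ along it. The based loops of radius at most $R$ represent a finitely generated subgroup $N_R<N$. Choose $R_0\geq2$ so that every vertex with $|\pi|\le2$ is joined to the base vertex by a path of radius at most $R_0$.

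Let $R\ge R_0+4$, and cut a loop of radius at most $R$ at each vertex with $|\pi|\le2$. Since the Cayley graph of $F$ is a tree, we see that $N_R$ is generated by $N_{R_0}$ and elements $n$ represented by loops $\alpha\beta\alpha'$ of the following kind. The paths $\alpha,\alpha'$ have radius at most $R_0$, the path $\beta$ has radius at most $R$, and all values of $\pi$ on $\beta$ begin with the same word $w$ of length $2$.

Translation by $a_w^{-1}$ changes $\pi$ into $w^{-1}\pi$. Hence $a_w^{-1}na_w$ is represented by a based loop of radius at most $\max(R_0+2,R-2)=R-2$. By (2) and (3), conjugating this loop by $w$, one generator at a time, increases its radius by at most $1$. Therefore $h_w^{-1}nh_w\in N_{R-1}$. By induction, $N$ lies in the subgroup generated by $N_{R_0+3}$ and the finitely many $h_w$.
\end{proof}

\subsection{From a codimension-one subgroup to a free quotient}

\begin{proof}[Proof in case (b)]
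Suppose that $G$ is LERF. We first replace $W$ by the stabilizer of a track, in the sense of \cite{Du2}.

Let $X$ be the universal cover of a finite simplicial $2$-complex with fundamental group $G$. The subset $Y$ gives a $W$-invariant function $f:X^{(0)}\to\mathbb Z/2$ which is nonconstant on only finitely many $W$-orbits of edges. Each triangle has zero or two such edges. Taking their midpoints, and joining them inside the triangles, gives a $W$-cocompact graph $\Sigma$. Each component of $\Sigma$ is co-oriented by $f$, and it separates $X$ into two sides since $X$ is simply connected.

Some component $\sigma$ has points arbitrarily far from it on both sides. Otherwise, by cocompactness, each component would have a side within a uniform distance of it. Up to a constant, $f$ is the locally finite sum of the indicator functions of these sides. It would then be constant outside a bounded neighborhood of $\Sigma$, contrary to the choice of $Y$.

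Replace $W$ by the stabilizer of $\sigma$ in $W$. This group still contains no $[A_0,A_0]$, it preserves the sides of $\sigma$, and it is finitely generated because it acts properly and cocompactly on $\sigma$. The elements $g$ with $g\sigma\cap\sigma\ne\emptyset$ form finitely many double cosets of $W$. By separability, there is a finite index subgroup $G_1>W$ such that the tracks $g\sigma$, for $g\in G_1/W$, are disjoint. Then $G_1$ acts on the dual tree $T$ without inversions, with one orbit of edges and with edge stabilizer $W$. Both sides of $\sigma$ contain other translates of $\sigma$, so $T$ has no leaves and the action is minimal.

Consider the finitely generated normal subgroup $A_1=A\cap G_1$. If it had no hyperbolic element, its fixed subtree would be nonempty and $G_1$-invariant, giving $A_1<W$. If all its hyperbolic elements had the same axis, then $T$ would be this line, and $W$ would contain the commutator subgroup of the subgroup of $A_1$ acting by translations. Both are excluded. So there are hyperbolic elements $a,b\in A_1$ with distinct axes.

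Let $T_0$ be the convex hull of these axes. Its pairs of adjacent edges fall into finitely many $G_1$-orbits. By Lemma \ref{tree}, there is a finite index normal subgroup $G_2<G_1$ such that $T_0\to T/G_2$ is locally injective. Let $\rho:G_2\to\pi_1(T/G_2)$ be the natural homomorphism. The $\rho$-equivariant map from $T$ to the universal cover of $T/G_2$ is injective on $T_0$. So if $n>0$ and $a^n,b^n\in G_2$, then $\rho(a^n)$ and $\rho(b^n)$ have distinct axes and do not commute. Case (a) now shows that $G_2$ is not LERF, a contradiction.
\end{proof}

\section{Construction of codimension-one subgroups}\label{walls}

We keep the notation of Subsection \ref{pA}, and write $F(t,s)$ for the free group on $t,s$. The goal of this section is the following proposition.

\begin{proposition}\label{wall}
Let $\mathcal G=A\rtimes F(t,s)$, where $t$ acts as the automorphism $\theta$ of (P2). Suppose that for each sign the sets $E^\pm,sE^\pm,s^2E^\pm$ are pairwise disjoint. Put $\tau_j=s^jt^Ns^{-j}$ for $j=0,1,2$. For all large $N$, the group
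$$G=A\rtimes\langle\tau_1\tau_0^{-1},\tau_2\tau_0^{-1}\rangle$$
has a codimension-one subgroup $W$ such that the limit set of $W\cap A$ is not all of $Z$.
\end{proposition}

One may think of $G$ as the group of a bundle over a graph with two vertices, joined by three edges with monodromies $\tau_0,\tau_1,\tau_2$. We first build the pieces of a wall over one edge, and then paste them together.

\subsection{Cuts}\label{cuts}

If $S$ is closed, let $C<A$ be an infinite cyclic subgroup, let $\Omega\subset Z$ be the complement of its two fixed points, and let $U_0,U_1$ be the components of $\Omega$. Choose $o\in\mathbb H^2$ whose orbit misses the axis of $C$. Define $u:A\cup\Omega\to\{0,1\}$ by $u=i$ on $U_i$, and $u(a)=i$ when $ao$ is on the same side of the axis as $U_i$.

If $S$ has boundary, let $C=1$ and $\Omega=Z$, and fix a basis of $A$. Let $u=1$ on the finite and infinite reduced words beginning with the first basis element, and $u=0$ elsewhere. Put $U_i=Z\cap u^{-1}(i)$.

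In both cases $C$ acts freely, properly and cocompactly on $A\cup\Omega$, and $u$ is continuous and $C$-invariant.

\begin{definition}
A {\it fiber} is a coset $gA\subset\mathcal G$, regarded as a copy of a fixed Cayley graph of $A$. A {\it cut} is a coset $y=gC$. Its {\it sides} are $gU_0$ and $gU_1$, and their union is $\Omega(y)$. A point $x$ of the fiber $gA$ {\it lies on} the side $gU_i$ if $u(g^{-1}x)=i$. The stabilizer of $y$ is $C_y=gCg^{-1}<A$.
\end{definition}

Cuts have the following properties.
\begin{itemize}
\item[(C1)] There is a constant $D$ such that adjacent points of a fiber lying on different sides of a cut are within distance $D$ of that cut.
\item[(C2)] Any infinite set of double cosets $C_yaC_{y'}$ in $A$ contains a sequence with representatives $a_n$ such that $a_n\to\zeta\in\Omega(y)$ and $a_n^{-1}\to\eta\in\Omega(y')$.
\item[(C3)] Fix $x\in\mathcal G$ and $\epsilon>0$. For all but finitely many cuts in $xA$, the side on which $x$ lies has complement of diameter less than $\epsilon$.
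\end{itemize}
Here (C1) follows from continuity and cocompactness. For (C2), choose representatives that move a base point of $\mathbb H^2$ the least. Then $a_n$ and $a_n^{-1}$ move it into the Dirichlet domains of $C_y$ and $C_{y'}$, whose closures miss the respective limit sets. For (C3) we may assume $x=1$. Given infinitely many cuts $a_nC$, we can arrange in the same way that $a_n^{-1}\to\eta\in\Omega$. For large $n$, the point $1$ lies on $a_nU_{u(\eta)}$, and the complement of this side shrinks by the convergence property.

\begin{definition}
Two distinct cuts are {\it nested} if they have sides $U,U'$ with $U\cup U'=Z$ and $U\cap U'\ne\emptyset$. These sides are then unique, and each is said to {\it face} the other cut. A cut nested with both $y$ and $y'$ {\it separates} them if its sides facing $y$ and $y'$ are different.
\end{definition}

\subsection{A nested family for one monodromy}

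Given $N>0$, call the cuts in $A$ {\it lower} and the cuts in $At^N$ {\it upper}. Given $C$-invariant sets $O^\pm\subset\Omega$, put $O(gC)=gO^+$ for a lower cut and $O(gC)=gO^-$ for an upper cut.

\begin{proposition}\label{family}
There are closed $C$-invariant subsets $K^\pm$ of $\Omega$, with $K^\pm\subset E^\pm$, that have the following property. Let $O^\pm\subset\Omega$ be $C$-invariant open neighborhoods of $K^\pm$. For all large $N$, there are a finite index subgroup $A'<A$ and a family $\mathcal F$ of cuts such that:
\begin{enumerate}
\item $\mathcal F$ consists of one $A'$-orbit of lower cuts and one $A'$-orbit of upper cuts, and $C_y<A'$ for all $y\in\mathcal F$;
\item any two distinct members of $\mathcal F$ are nested;
\item if distinct $y,y'\in\mathcal F$ are not separated by a member of $\mathcal F$, then $O(y)\cup O(y')=Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
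{\it Step 1: Choosing arcs.} Call a $\pm$-arc {\it admissible} if it is contained in $U_0$ or in $U_1$. Let $K^\pm$ be the complement in $\Omega$ of the union of the sets $I^\circ$, over all admissible $\pm$-arcs $I$. By Lemma \ref{endpoints}, $K^\pm\subset E^\pm$.

Distinct translates of $\ell^\pm$ neither cross nor share an endpoint, and two admissible arcs which meet lie in one side and cannot cover $Z$. So two admissible arcs of the same sign are disjoint unless one contains the other.

Now let $O^\pm$ be given. By cocompactness, $\Omega\setminus O^\pm$ is covered by the sets $I^\circ$ from a finite nonempty collection of $C$-orbits of admissible $\pm$-arcs. Keep the maximal arcs of each collection. Let $I_1,\dots,I_k$ represent their $C$-orbits, for both signs together, and let $\sigma_i$ be the sign of $I_i$. For each sign, the $C$-translates of the $I_i$ of that sign are pairwise disjoint. Their endpoints are not covered, so $\partial I_i\subset O^{\sigma_i}$.

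{\it Step 2: Choosing crossing leaves.} Each lamination has a leaf with one endpoint in $U_0$ and the other in $U_1$. If $S$ is closed, take a leaf crossing the axis of $C$. If $S$ has boundary, then some boundary geodesic has its endpoints in different sides, since otherwise $u|_Z$ would extend over the gaps to a nonconstant continuous map $\partial\mathbb H^2\to\{0,1\}$. The vertices of the adjacent lifted crown converge to these two endpoints. So two consecutive vertices lie in different sides, and they span the required leaf.

Such {\it crossing} leaves form an open set. By (P1), they include infinitely many $C$-orbits of translates of $\ell^\pm$. An endpoint of a crossing translate of $\ell^\pm$ lies in no admissible $\pm$-arc, since the other endpoint would lie in that arc too. In particular it belongs to $K^\pm$.

For each $i$, choose a crossing translate $m_i=b_i\ell^{-\sigma_i}$, with all the $m_i$ in different $C$-orbits. Let $a_i\ell^{\sigma_i}$ be the leaf cutting off $I_i$, where $a_i,b_i\in A$, and put
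$$g_i=a_it^{\sigma_iN}b_i^{-1}.$$
By (P2), as $N\to\infty$ the map $g_i^{-1}$ converges locally uniformly on $Z\setminus I_i$ to one endpoint $p_i$ of $m_i$, and on $I_i^\circ$ to the other endpoint $q_i$.

Choose open neighborhoods $V_i,P_i,Q_i$ of $\partial I_i,p_i,q_i$ so small that:
\begin{itemize}
\item $V_i\subset O^{\sigma_i}$ and $P_i\cup Q_i\subset O^{-\sigma_i}$;
\item each of $I_i\cup V_i$, $P_i$, $Q_i$ is a proper subset of $U_0$ or of $U_1$;
\item for each sign $\sigma$, all $C$-translates of the sets $I_i\cup V_i$ with $\sigma_i=\sigma$ and of the sets $P_i\cup Q_i$ with $\sigma_i=-\sigma$ are pairwise disjoint.
\end{itemize}
For all large $N$ we have
\begin{equation}\label{contract}
Z\setminus(I_i\cup V_i)\subset g_iP_i,\qquad I_i\setminus V_i\subset g_iQ_i.
\end{equation}
Fix such an $N$.

{\it Step 3: Ping-pong.} Let $\Gamma$ be the graph whose vertices are the lower and upper cuts, with an edge from $hC$ to $hg_iC$ for each pair $(h,i)$. Here $h\in A$ if $\sigma_i=+$, and $h\in At^N$ if $\sigma_i=-$. We call $hg_iC$ a {\it guard} of $hC$. Let $\Gamma_0$ be the component containing $C$, and let $B$ be its stabilizer in $A$. Then $B$ contains the stabilizers of the vertices of $\Gamma_0$. It acts on $\Gamma_0$ with two orbits of vertices and finitely many orbits of edges, so it is finitely generated.

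We label the initial and terminal ends of the edge $(h,i)$ by subsets of $Z$ in two ways:
$$\big(hV_i,\ hg_i(P_i\cup Q_i)\big)\qquad\text{and}\qquad\big(h(I_i\cup V_i),\ hg_iP_i\big).$$
In each labeling, the two labels of an edge cover $Z$ by \eqref{contract}, and the labels of distinct edge ends at a vertex are disjoint. At a vertex $y$, the first labels lie in $O(y)$, and the second labels are proper subsets of sides of $y$. Applying \eqref{pingpong} to a shortest path, once for each labeling, shows that distinct vertices $y,y'$ of $\Gamma_0$ satisfy $O(y)\cup O(y')=Z$ and are nested.

The side of the guard $hg_iC$ facing $hC$ is the one containing $hg_iP_i$. Its other side contains $hg_iQ_i$, and hence $h(I_i\setminus V_i)$. So for every lower or upper cut $y$:
\begin{itemize}
\item[($*$)] each point of $\Omega(y)\setminus O(y)$ lies in a side of a guard of $y$ which does not face $y$.
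\end{itemize}

{\it Step 4: Passing to finite index.} Call two distinct vertices $y,y'$ of $\Gamma$ a {\it good} pair if they are nested, and either $O(y)\cup O(y')=Z$ or they are separated by a guard of one of them. All pairs in $\Gamma_0$ are good. We claim that, for fixed $y,y'$, only finitely many double cosets $C_yaC_{y'}$ give a pair $(y,ay')$ which is not good.

Otherwise, take a sequence $a_n$ of such elements and points $\zeta,\eta$ as in (C2). Let $U\ni\zeta$ and $U'\ni\eta$ be sides of $y$ and $y'$. The sets $a_n(Z\setminus U')$ shrink to $\zeta$, so $y$ and $a_ny'$ are nested for large $n$. If $\zeta\in O(y)$ and $\eta\in O(y')$, the same reasoning gives $O(y)\cup a_nO(y')=Z$. If $\zeta\notin O(y)$, then by ($*$) the point $\zeta$ lies in a side of a guard of $y$ that does not face $y$. For large $n$ this side faces $a_ny'$, so the guard separates the pair. The case $\eta\notin O(y')$ is symmetric, after translating by $a_n^{-1}$. Thus the pair is good for large $n$, which proves the claim.

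Let $y,y'$ range over two representatives of the $B$-orbits of vertices of $\Gamma_0$. The pairs of distinct cuts $(y,ay')$ which are not good come from finitely many double cosets, and none of these meets $B$. As $A$ is LERF, a finite index subgroup $A'>B$ misses a representative of each, and hence misses all of them. Let $\mathcal F$ be the vertex set of $A'\Gamma_0$. It satisfies (1), all of its pairs are good, and it contains the guards of its members. This gives (2) and (3).
\end{proof}

A {\it half-space} is a cut together with one of its sides. The half-spaces of $\mathcal F$ are partially ordered by inclusion of sides, and by (C3) only finitely many lie between two given ones. Dunwoody's construction \cite{Du1} therefore makes the nested family $\mathcal F$ the edge set of an $A'$-tree, in which each side of an edge points towards the edges it faces. A {\it piece} is the set of half-spaces pointing to a given vertex from its incident edges. The following facts are read off from the tree.
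\begin{itemize}
\item[(T1)] The pieces partition the half-spaces of $\mathcal F$.
\item[(T2)] Distinct members of a piece have distinct cuts, which no member of $\mathcal F$ separates. They face each other, so their opposite sides are disjoint.
\item[(T3)] A cut of $\mathcal F$ not occurring in a piece has a side contained in the opposite side of some member of that piece.
\end{itemize}

\subsection{Pasting the pieces}

\begin{proof}[Proof of Proposition \ref{wall}]
Proposition \ref{family} applies to $s^jts^{-j}$ with the same cuts, since the properties of cuts used in its proof are unaffected by changing the marking of $S$ by $s^j$. We obtain sets $K_j^\pm\subset s^jE^\pm$, which for each sign are pairwise disjoint. By Lemma \ref{endpoints}, $K=K_0^+\cup K_1^+\cup K_2^+$ is nowhere dense.

{\it Step 1: Choosing neighborhoods.} Pick $\xi_i\in U_i\setminus K$ for $i=0,1$, a geodesic $\gamma$ in the Cayley graph of $A$ joining these points, and a compact neighborhood $\Theta\subset\Omega\setminus K$ of $\{\xi_0,\xi_1\}$. By the convergence property,
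\begin{equation}\label{meet}
\Theta\cap a\Theta\ne\emptyset
\end{equation}
for all $a\in A$ close enough to $\xi_0$ or $\xi_1$. This includes all but finitely many $a$ within distance $D$ of $\gamma$. Since $K$ is nowhere dense, we can add finitely many points of $\Omega\setminus K$ to $\Theta$ so that \eqref{meet} holds for these remaining $a$ as well.

Choose $C$-invariant open neighborhoods $O_j^\pm$ of $K_j^\pm$, pairwise disjoint for each sign, such that $O=O_0^+\cup O_1^+\cup O_2^+$ misses $\Theta$. Then \eqref{meet} implies $O\cup aO\ne Z$. For large $N$, Proposition \ref{family} gives subgroups $A_j$ and families $\mathcal F_j$ of cuts in $A\cup A\tau_j$.

{\it Step 2: The wall.} Let $X$ be the graph with vertex set $G\sqcup G\tau_0$, whose edges are those of the fibers together with an edge from $x$ to $x\tau_j$ for each $x\in G$ and each $j$. It is connected, and $G$ acts freely and cocompactly on it. The $\tau_j$ freely generate a free group, so the adjacency graph of the fibers of $X$ is a tree. For a cut $y=gC$ in $X$, put $O_j(y)=gO_j^+$ if $g\in G$, and $O_j(y)=gO_j^-$ if $g\in G\tau_0$.

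A {\it $j$-piece} is a $G$-translate of a piece of $\mathcal F_j$. By Proposition \ref{family}(1), every cut in $X$ is a $G$-translate of a member of $\mathcal F_j$, and an element of $G$ carrying one member to another lies in $A_j$. So by (T1), each half-space in $X$ belongs to exactly one $j$-piece for each $j$.

Let $\mathcal H$ be the smallest set of half-spaces which contains $h_0=(C,U_0)$ and contains every $j$-piece that it meets. Let $W_1<G$ be its stabilizer. An element carrying one member of $\mathcal H$ to another lies in $W_1$. Hence the union of the cuts of $\mathcal H$ consists of at most four $W_1$-orbits of vertices of $X$.

Join $h_0$ to another member of $\mathcal H$ by a shortest chain of pieces. Consecutive pieces have different indices $j$. Consecutive cuts $y,y'$ along the chain satisfy $O_j(y)\cup O_j(y')=Z$, by (T2) and Proposition \ref{family}(3). Now \eqref{pingpong} gives
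\begin{equation}\label{far}
O\cup aO=Z\quad\text{whenever }a\in A\text{ and }aC\text{ is the cut of a member of }\mathcal H\setminus\{h_0\}.
\end{equation}
Comparing with \eqref{meet}, we draw two conclusions. First, no member of $\mathcal H\setminus\{h_0\}$ in the fiber $A$ has a cut within distance $D$ of $\gamma$. Second, neither $\xi_0$ nor $\xi_1$ is a limit point of $W_1\cap A$, because \eqref{far} applies to all elements of this group outside $C$.

{\it Step 3: The wall separates.} Let $x\in G$, and let $\Pi$ be a $j$-piece whose cuts lie in $xA\cup x\tau_jA$. Define $n_\Pi(x)$ to be the number of $h\in\Pi$ such that $x$ or $x\tau_j$, whichever is in the fiber of $h$, lies on the side opposite to $h$. We claim that $n_\Pi(x)$ is finite, and equals $1$ unless $x$ is within a uniformly bounded distance of a cut of $\Pi$.

After translating, we may assume that $\Pi$ is a piece of $\mathcal F_j$ and that $x$ is one of finitely many coset representatives of $A_j$ in $A$. Fix $y_*\in\mathcal F_j$. Choose $\epsilon$ smaller than the diameters of both sides of $y_*$, and so small that two sets of diameter less than $\epsilon$ cannot cover $Z$. Call a cut {\it exceptional} if it is $y_*$, or one of the finitely many exceptions in (C3) for $x$ or $x\tau_j$.

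By (T2), at most one member of $\Pi$ has an opposite side whose complement has diameter less than $\epsilon$. So at most one nonexceptional cut contributes to $n_\Pi(x)$. Suppose that $\Pi$ has no exceptional cut. By (T3), the opposite side of some $h\in\Pi$ contains a side of $y_*$, and thus has diameter greater than $\epsilon$. This $h$ contributes, so $n_\Pi(x)=1$. The claim follows.

Define a $1$-cochain $\alpha$ on $X$ with coefficients in $\mathbb Z/2$ as follows. On an edge of a fiber, $\alpha$ counts the members of $\mathcal H$ in that fiber on which exactly one endpoint lies. On the edge from $x$ to $x\tau_j$, its value is $\sum(n_\Pi(x)-1)$, summed over the $j$-pieces $\Pi\subset\mathcal H$ with cuts in $xA\cup x\tau_jA$. By (C1) and the claim, these sums are finite, and $\alpha$ is supported in a bounded neighborhood of the cuts of $\mathcal H$. Clearly $\alpha$ is $W_1$-invariant.

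The cochain $\alpha$ vanishes on loops in a fiber. For $x,x'\in G$ in the same fiber, $\sum(n_\Pi(x')-n_\Pi(x))$ counts, modulo $2$, the members of $\mathcal H$ distinguishing $x$ from $x'$ or $x\tau_j$ from $x'\tau_j$. So $\alpha$ also vanishes on a loop through $x,x',x'\tau_j,x\tau_j$ that is closed up by paths in the two fibers. Since the fibers form a tree, these loops generate $H_1(X)$. Thus $\alpha=\delta f$ for a function $f:X^{(0)}\to\mathbb Z/2$, and $f$ is invariant under a subgroup $W<W_1$ of index at most $2$.

Put $Y=G\cap f^{-1}(1)$. The support of $\alpha$ is $W$-cocompact, so $Y\triangle Yg$ is $W$-finite for each $g\in G$. By (C1) and the first conclusion of Step 2, only $h_0$ contributes to $\alpha$ along $\gamma$. Hence one end of $\gamma$ eventually lies in $Y$, and the other in $G\setminus Y$. Finally, each coset $Wg$ meets $\gamma$ in a finite set: infinitely many points $x_n$ of this intersection would give elements $x_nx_1^{-1}\in W\cap A$ accumulating at $\xi_0$ or $\xi_1$, against the second conclusion of Step 2. So neither $Y$ nor its complement is $W$-finite, and $W$ is the required subgroup.
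\end{proof}

\section{NonLERFness of extensions and amalgamations}\label{proofs}

\subsection{Proof of Theorem \ref{extension}}

\begin{proof}
Suppose first that some element acts as a pseudo-Anosov map. Passing to a subgroup, we may assume that $G=A\rtimes F(t,s)$, with $A=\pi_1(S)$ and $t$ pseudo-Anosov. We are free to replace $t,s$ by positive powers, and $A$ by a characteristic finite index subgroup. By residual finiteness, we can thus arrange that the invariant foliations of $t$ have at least three prongs at every boundary component.

If the conjugacy class of a boundary subgroup is $s$-periodic, pass to powers of $s$ and $t$ that fix it, and factor out its normal closure in $A$. This caps a boundary component by a disc. Because of the condition on prongs, the new surface has negative Euler characteristic, and $t$ is still pseudo-Anosov on it. After finitely many repetitions, we obtain a quotient
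$$G\to\bar G=\bar A\rtimes F(t,s),\qquad\bar A=\pi_1(\bar S),$$
in which no boundary class is $s$-periodic. After passing to a further power, no nonzero power of $s$ carries a boundary subgroup of $\bar A$ to a boundary subgroup. Replacing $t$ by an element of $\bar At^m$, and $G$ by the corresponding subgroup, we may also assume that $t$ acts on $\bar A$ as in (P2).

Suppose that $E^\pm\cap s^kE^\pm\ne\emptyset$ for some sign and some $k\in\{1,2\}$. By Lemma \ref{endpoints} and (P3), $\langle t,s^k\rangle$ has virtually cyclic image in $\mathrm{Out}(\bar A)$. The kernel contains a free group of rank $2$, whose generators have lifts centralizing $\bar A$. So $\bar G$ contains $\bar A\times F_2$. As $\bar A$ surjects onto a nonabelian free group, the preimage of $\bar A\times F_2$ in $G$ satisfies Theorem \ref{nonlerf}(a).

Otherwise Proposition \ref{wall} applies to $\bar G$. The commutator subgroup of a finite index subgroup of $\bar A$ has full limit set, so it is not contained in the resulting codimension-one subgroup. Taking preimages in $G$, we get a subgroup satisfying Theorem \ref{nonlerf}(b). In both cases $G$ is not LERF.

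Now suppose that $F$ acts by mapping classes. By Ivanov's structure theory \cite[Chapter 7]{Iv}, a finite index subgroup of $F$ preserves a possibly empty multicurve and each complementary component, and its image in the mapping class group of each component is trivial or contains a pseudo-Anosov element. Let $R$ be a component. Lifting two noncommuting elements to the normalizer of $\pi_1(R)$ gives a subgroup $\pi_1(R)\rtimes F_2<G$. Either it is isomorphic to $\pi_1(R)\times F_2$ and Lemma \ref{mihailova} applies, or it is covered by the first part of the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{graphs}}

\begin{proof}
Write $G_i=\pi_1(M_i)$. We first show that $G_1*_AG_2$ is not LERF when $A$ is nontrivial and of infinite index in both factors. By normal forms, subgroups $G_i'<G_i$ with $G_1'\cap A=G_2'\cap A=A_0$ generate $G_1'*_{A_0}G_2'$. Theorem \ref{sun} handles the geometrically finite case, so two cases remain.

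Suppose that $A$ is geometrically finite in $G_1$ and a virtual fiber in $G_2$. Take a finite index subgroup $G_2'=A_0\rtimes\langle t\rangle$ with $A_0$ of finite index in $A$. Then $G_2'\cap A=A_0$. As $G_1$ is LERF, it has a finite index subgroup $G_1'$ with $G_1'\cap A=A_0$. The group $G_1'*_{A_0}G_2'$ is an HNN extension of $G_1'$ with stable letter $t$, so it contains $G_1'*_{A_0}tG_1't^{-1}$. Here $A_0=tA_0t^{-1}$ is geometrically finite in both factors, and Theorem \ref{sun} applies.

Suppose that $A$ is a virtual fiber in both factors. Take finite index subgroups $A_i\rtimes\langle t_i\rangle<G_i$ with $A_i$ of finite index in $A$. For some $n>0$, both $t_i^n$ normalize $A_0=A_1\cap A_2$. The amalgamation contains
$$(A_0\rtimes\langle t_1^n\rangle)*_{A_0}(A_0\rtimes\langle t_2^n\rangle)=A_0\rtimes F_2,$$
and $t_1^n$ acts as a pseudo-Anosov map of a compact surface with fundamental group $A_0$. So Theorem \ref{extension} applies.

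Now let $G$ be a LERF group as in Corollary \ref{graphs}, with Bass--Serre tree $T$. The stabilizers of the endpoints of an edge generate their amalgamation. By the above and Subsection \ref{subgroups}, every edge group has finite index in both adjacent vertex groups, so $T$ is locally finite. Lemma \ref{tree} gives a finite index normal subgroup $G'$ such that $T\to T/G'$ is locally injective. Then all vertices have the same stabilizer $\pi_1(M)$ in $G'$, where $M$ is a finite volume hyperbolic $3$-manifold, and $G'/\pi_1(M)$ acts freely and cocompactly on $T$. The group $\pi_1(M)$ has trivial center, and finite outer automorphism group by Mostow--Prasad rigidity. So $G$ is virtually $\pi_1(M)\times F_k$, and $k\le1$ by Lemma \ref{mihailova}. Conversely, groups that are virtually $\pi_1(M)$ or $\pi_1(M)\times\mathbb Z$ are LERF. This proves Corollary \ref{graphs}.

For an amalgamation along a nontrivial subgroup which is proper in both factors, $k\le1$ forces $T$ to be a line, so both indices equal $2$. Conversely, if both indices equal $2$, then $A$ is normal with infinite dihedral quotient, so the amalgamation is virtually $A\times\mathbb Z$. In the other cases listed in Theorem \ref{main}, it is $G_1*G_2$ or one of the factors. All these groups are LERF.
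\end{proof}

\section{LERF amalgamations along infinitely generated subgroups}\label{infinite}

In this section $G_i=\pi_1(M_i)$ with $M_i$ closed, and $G_B$ denotes $G_1*_BG_2$. We prove Theorem \ref{sharp} by alternately enlarging the edge group and protecting finite quotients. A scheme of this kind was used by Ershov and Jaikin-Zapirain \cite{EJ} to construct LERF groups of a different sort.

We need the following known result. If $B$ is malnormal and quasiconvex in both factors, then $G_B$ is hyperbolic, with quasiconvex vertex and edge groups \cite{BF,KM}. It is virtually compact special \cite{Ag2,Wi}, so its quasiconvex subgroups are separable \cite{HW}. These include every finitely generated subgroup whose intersections with the vertex stabilizers are quasiconvex \cite{BW}.

\subsection{Construction of the edge group}

\begin{lemma}\label{enlarge}
Let $B<G_1$ be malnormal and quasiconvex, and let $H<G_1$ satisfy $H\cap B\ne1$ and $H\not\subset B$. Given $\beta_1,\dots,\beta_k\in G_1$, there are $w_i\in H\beta_iH$ such that $L=\langle B,w_1,\dots,w_k\rangle$ is the free product $B*F(w_1,\dots,w_k)$, and is malnormal and quasiconvex.
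\end{lemma}

\begin{proof}
Take $1\neq b\in H\cap B$ and $h\in H\setminus B$. High powers of $b$ and $hbh^{-1}$ generate a quasiconvex free group $F<H$. By malnormality, no finite index subgroup of $F$ is conjugate into $B$. The conjugates of a quasiconvex subgroup meet $F$ in finitely many $F$-conjugacy classes of finitely generated subgroups. Also, given finitely many finitely generated infinite index subgroups of $F$, some element has no nonzero power conjugate into any of them. So we can successively choose $x_i,y_i,z_i\in F$, for $1\le i\le k$, whose axes lie in distinct $G_1$-orbits and which have no nonzero power conjugate into $B$.

Consider all translates in $\mathbb H^3$ of these axes and of the convex hull of the limit set of $B$. For each $r$, the $r$-neighborhoods of distinct members of this family have intersections of uniformly bounded diameter.

Put $w_i=x_i^ny_i^n\beta_iz_i^n$ with $n$ large. A reduced word in $B*F(w_1,\dots,w_k)$ gives a broken geodesic. Its {\it long segments} have length comparable to $n$ and run along translates of the chosen axes. Consecutive long segments run along distinct axes, and are joined by a segment representing some $\beta_i^{\pm1}$ or an element of $B$. By the bounded intersection property and the local-to-global principle, these paths are quasigeodesics with constants independent of large $n$. So $L$ is the stated free product and is quasiconvex.

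Suppose that $glg^{-1}=l'$, with $g\in G_1$ and nontrivial $l,l'\in L$. We must show that $g\in L$, and may assume that $l,l'$ are cyclically reduced. If both lie in $B$, then $g\in B$. It is impossible for exactly one to lie in $B$, since a long segment cannot stay uniformly close to a translate of the convex hull. In the remaining case, $g$ carries the periodic path of $l$ uniformly close to that of $l'$. Each long segment of one path then overlaps a single segment of the other for a length comparable to $n$, so the two run along the same axis. The paths therefore follow the same sequence of axes.

Consecutive axes of types $x_i$ and $y_i$ occur only inside a letter $w_i^{\pm1}$, so for each $i$ all such pairs lie in one $L$-orbit. The element $g$ carries one such pair to another, and the pair has trivial stabilizer in $G_1$. Hence $g\in L$.
\end{proof}

We construct finitely generated free groups $B_0<B_1<\cdots$, each a free factor of the next, compatibly embedded in $G_1$ and $G_2$ as malnormal quasiconvex subgroups. We also construct finite quotients $q_n$ of $G_1*G_2$ that factor through $G_{B_n}$, with $\ker q_{n+1}<\ker q_n$. Start with $B_0$ maximal cyclic in both factors and $q_0$ trivial. There are countably many tasks of the following two types, and we schedule each of them infinitely often. Data not mentioned in a task stay unchanged.

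{\it Type I: a finitely generated subgroup $H$ and an element $g$ of $G_1*G_2$.} If some finite quotient of $G_{B_n}$ separates $g$ from $H$, let $q_{n+1}$ be its product with $q_n$.

{\it Type II: finitely generated subgroups $H_i<G_i$ for $i=1,2$.} Do nothing unless $H_i\cap B_n\ne1$ and $H_i\not\subset B_n$ for both $i$. Put $N_i=G_i\cap\ker q_n$. By malnormality, $H_i\cap N_i$ satisfies the same two conditions. Let $\beta_1,\dots,\beta_k$ generate $N_1$ and $\beta'_1,\dots,\beta'_k$ generate $N_2$. Apply Lemma \ref{enlarge} to $H_1\cap N_1<G_1$ and to $H_2\cap N_2<G_2$, with the respective $2k$-tuples
$$(\beta_1,\dots,\beta_k,1,\dots,1)\quad\text{and}\quad(1,\dots,1,\beta_1',\dots,\beta_k').$$
Identify corresponding new generators to obtain $B_{n+1}$. They lie in $\ker q_n$, so $q_n$ factors through $G_{B_{n+1}}$. In this group, $\langle H_1,H_2\rangle$ contains $N_1$ and $N_2$.

Let $A=\bigcup B_n$. It is free of infinite rank and malnormal in both factors, and every $q_n$ factors through $G_A$. The tasks of type II give the following property.
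\begin{itemize}
\item[($**$)] Let $H<G_A$, and let $e$ be an edge of the Bass--Serre tree with endpoints $v,w$. If the stabilizers in $H$ satisfy $1\ne H_e$ and $H_v\ne H_e\ne H_w$, then $H_v$ and $H_w$ have finite index in the full vertex stabilizers.
\end{itemize}
Indeed, conjugate $e$ to the base edge, and use the task $H_i=\langle a,h_i\rangle$, where $1\ne a\in H\cap A$ and $h_i\in(H\cap G_i)\setminus A$.

\subsection{Proof of Theorem \ref{sharp}}

We describe subgroups of $G_B$ by folded graphs, as in \cite{KWM}. A {\it folded graph over $B$} is a finite connected bipartite graph with vertices of types $1,2$ and a base vertex $v_0$ of type $1$. A vertex $v$ of type $i$ carries a subgroup $H_v<G_i$, and an element $g_{e,v}\in G_i$ for each incident edge $e$, subject to two conditions.
\begin{itemize}
\item[(F1)] The subgroup $H_e=B\cap g_{e,v}^{-1}H_vg_{e,v}$ is the same for both endpoints $v$ of $e$.
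\item[(F2)] At each vertex $v$, the double cosets $H_vg_{e,v}B$ are distinct.
\end{itemize}
A path $v_0,e_1,v_1,\dots,v_r$, with chosen elements $h_j\in H_{v_j}$, has the {\it label} $h_0g_{e_1,v_0}g_{e_1,v_1}^{-1}h_1\cdots h_r\in G_1*G_2$. The labels of closed paths map onto a subgroup $H<G_B$, and the graph is the quotient graph of groups of an $H$-invariant subtree of the Bass--Serre tree. Every $H$-cocompact subtree containing the base vertex arises this way. In particular, if $l$ labels a path ending at a type $1$ vertex $v$ and $k\in G_1$, then $lk\in H$ if and only if $v=v_0$ and $k\in H_{v_0}$.

\begin{proof}
Let $H<G_A$ be finitely generated, and let $g\notin H$. Choose a folded graph over $A$ representing $H$, large enough that $g$ is represented by an element $\tilde g=lk$ as above. Let $\tilde H<G_1*G_2$ be generated by finitely many labels of closed paths whose images generate $H$. Because of the tasks of type I, it suffices to separate $\tilde g$ from $\tilde H$ in a finite quotient of $G_{B_n}$ for all large $n$.

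Call a vertex $w$ {\it thin} if $H_w=g_{e,w}H_eg_{e,w}^{-1}\ne1$ for some incident edge $e$. By malnormality, all other edges at $w$ have trivial groups. If both endpoints of $e$ are thin, we withdraw the name from one of them. Thus each thin vertex is attached by its only nontrivial edge to a vertex that is not thin.

Let $v$ be a vertex that is not thin. By ($**$), either $H_v$ has finite index, or all nontrivial edges at $v$ lead to thin vertices. In the latter case $H_v$ is a free factor of $H$. So $H_v$ is always finitely generated, and it is quasiconvex or a virtual fiber. The nonabelian free group $A$ meets every virtual fiber nontrivially. Hence if $H_v$ is a virtual fiber, all edges at $v$ are nontrivial and lead to thin vertices.

Fix $n$, and change the vertex groups as follows. If $v$ is not thin, let $H_v'=H_v$ when this group is quasiconvex, and let $H_v'$ be a finite index subgroup of $G_i$ containing $H_v$ when it is a virtual fiber. If a thin vertex $w$ is attached to $v$ by $e$, put
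$$H_w'=g_{e,w}\,(B_n\cap g_{e,v}^{-1}H_v'g_{e,v})\,g_{e,w}^{-1}.$$
All the new groups are quasiconvex. Condition (F1) holds over $B_n$: trivial edges stay trivial by malnormality, and a nontrivial edge either attaches a thin vertex or joins two unchanged groups.

Condition (F2) can fail only at a virtual fiber vertex $v$, or at a thin vertex $w$ attached to such a $v$ by an edge $e$. We prevent this by taking $H_v'$ small.

At $v$, it is enough that each double coset $H_vxB_n$ be closed in the profinite topology. Write a finite index subgroup of $G_i$ as $G'=\Sigma\rtimes\mathbb Z$, with $\Sigma$ of finite index in $H_v$. The double coset is a finite union of two-sided translates of $\Sigma\,(G'\cap xB_nx^{-1})$. This is the preimage of a subgroup of $\mathbb Z$, so it is closed.

At $w$, consider distinct edges $e',e''$. By malnormality, at most one element $x\in g_{e,w}Ag_{e,w}^{-1}$ satisfies $xg_{e',w}A=g_{e'',w}A$, and it lies outside $H_w$. So we only need $H_v'$ to avoid finitely many elements outside $H_v$, which is possible since $G_i$ is LERF. In the same way we ensure that $k\notin H'_{v_0}$ if $k\notin H_{v_0}$.

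We have obtained a folded graph over $B_n$ with quasiconvex vertex groups. It represents a separable subgroup $H'<G_{B_n}$ which misses the image of $\tilde g$. The generators of $\tilde H$ involve only finitely many elements of the old vertex groups, and for large $n$ these all lie in the new ones. So $H'$ contains the image of $\tilde H$, and the required finite quotient exists.
\end{proof}

\section{Further questions}\label{questions}

Theorem \ref{nonlerf} applies to arbitrary free-by-free groups, but our construction of codimension-one subgroups needs a monodromy that comes from a surface.

\begin{question}
Is $F_m\rtimes F_n$ nonLERF for all $m,n\ge2$ and every action?
\end{question}

In case (b) of Theorem \ref{nonlerf}, we show that either the stabilizer of a track or the preimage of a fiber product is nonseparable, without deciding which.

\begin{question}
Are the track stabilizers arising from Proposition \ref{wall} separable?
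\end{question}

Finally, we do not control the finiteness properties of our nonseparable subgroups. Sun asked the following for geometrically finite edge groups in \cite{S2}, and it now makes sense for all the nonLERF groups in Theorem \ref{main}.

\begin{question}
Does each of these amalgamations contain a finitely presented nonseparable subgroup?
\end{question}

\end{document}
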